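\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IE}{\mathbb E}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ima}{\mathrm{Im}\,}

\title[Wallcrossing and S-duality on the Schoen threefold]{Wallcrossing, S-duality and the Growth of Donaldson--Thomas Invariants of the Schoen Threefold}
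\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
String theory predicts that the counts of two dimensional sheaves on a Calabi--Yau threefold are modular. We prove a form of this prediction for every ample divisor class $P$ on the Schoen threefold. For an asymptotic polarization and charges which are primitive on the abelian fibres, the generating series is a meromorphic Jacobi form of weight $-10$ and index $P^3/6$. These series, and their analogues in every positive rank, are expansions of a single sequence of Siegel paramodular forms. We deduce that the rank one invariants of degree at most $d$ exceed $\exp(d^{1+\epsilon})$ for infinitely many $d$. Hence the uniform version of the Denef--Moore growth exponent is larger than two.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $R_1,R_2\to\IP^1$ be rational elliptic surfaces with section, each having twelve nodal fibres, and with no common critical value. The Schoen threefold $X=R_1\times_{\IP^1}R_2$ is a simply connected projective Calabi--Yau threefold with $b_2=19$ and Euler number $0$. The fibres of $f:X\to\IP^1$ are products $C_1\times C_2$ of curves of arithmetic genus one.

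\begin{defi}
The fibre class $v=(r,a_1,a_2,x)$ of a sheaf on $X$ consists of the rank, the degrees along $C_1$ and $C_2$, and the Euler characteristic of its restriction to a general fibre. Its level is $k(v)=a_1a_2-rx$.
\end{defi}

This paper concerns three problems on Donaldson--Thomas invariants.
\begin{itemize}
\item The S-duality conjecture \cite{MSW,GSY,DM,AP} predicts that the invariants of two dimensional sheaves with fixed ample $c_1$, the D4-D2-D0 indices, have (mock) modular generating series. Modularity is established for fibre classes of K3 fibrations \cite{GS}, which are not ample. For ample classes on simply connected threefolds there are many checks of coefficients \cite{AFKPS}, based on the relations of \cite{FT}. Sheshmani \cite{Sh} has reduced the case of the hyperplane class of the quintic to a local statement.
\item Oberdieck and Pixton \cite{OP} proved that the Gromov--Witten potentials of $X$ are quasimodular in each genus. In degree one over $\IP^1$ they expressed the sum over genera by the Igusa cusp form $\chi_{10}$. They left open the relation to Siegel modular forms in higher degree.
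\item Denef and Moore \cite{DM} asked for the exponent $\kappa$ in $\log|\DT(\lambda^2\beta,\lambda^3n)|\sim\lambda^\kappa$. Black hole entropy suggests $\kappa=3$. Their derivation of the OSV formula can extend to weak coupling only if cancellations give $\kappa\le2$. Numerical data for one parameter models pointed to $\kappa=2$ \cite{HKMT}.
\end{itemize}

Our starting point is the chamber structure of \cite{Dia}. There a threefold is fibred over a curve, and a real parameter $\delta$ deforms slope stability along the curve. For large $\delta$, stability becomes a condition on the generic fibre. We use such a parameter for $f$, and find that changing the stability condition on the generic fibre only re-expands the generating series. We then prove invariance under fibrewise Fourier--Mukai transforms in arbitrary rank. These two facts supply enough symmetry to upgrade the result of \cite{OP} to Siegel modularity. Two dimensional sheaves are counted by the expansions at the one dimensional cusps. No analysis of their reducible or nonreduced supports is needed.

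The use of Fourier--Mukai transforms to obtain Jacobi symmetries of curve counts is due to Oberdieck and Shen \cite{OS}, who treat reduced base classes. Sheaves with stable generic fibre are studied as quasimaps in \cite{Ne}. The principle that all chambers are expansions of one Siegel form comes from the theory of dyons on the product of a K3 surface and an elliptic curve \cite{CV,DMZ}.

\subsection{Main results}
Section (\ref{s2}) attaches a Fourier series $\CZ_{v,\theta}$ in three variables to a fibre class $v$ and a vector $\theta$ of $E_8$ charges. The series runs over all the remaining Chern classes. Stability conditions and their invariants $J$ are introduced in section (\ref{s3}), and Fourier--Mukai invariance is proven in section (\ref{s4}).

A formal Fourier series $\CZ$ will be called an \emph{expansion} of a meromorphic modular form $h$ if, for some holomorphic form $G\ne0$ with $Gh$ holomorphic, the formal product $G\CZ$ is defined and equals the Fourier series of $Gh$. The series occurring below have well ordered support by lemma (\ref{finite}), so they are determined by $h$ and the chamber. The following is proven in section (\ref{s5}).

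\begin{theo}\label{thmA}
For each $k\ge1$ there is a meromorphic vector valued paramodular form $h=(h_\mu(\tau_1,z,\tau_2))$, $\mu\in(E_8/kE_8)^2$, of weight $-10$ and level $k$ with the following property. Let $v$ be a primitive fibre class of positive rank and level $k$. Then for every $\theta$ and every stability condition, the series $\CZ_{v,\theta}$ is, after a linear change of variables, an expansion of some $h_\mu(\tau_1,z+\frac12,\tau_2)$.
\end{theo}

Let $F$ be the class of a fibre of $f$, let $D_i$ be the pullback of the zero section of $R_i$, and put $H_i=D_i+2F$. A pure two dimensional sheaf is \emph{asymptotically stable} if each nonzero proper saturated subsheaf has smaller slope for the polarization $H_1+tH_2+t'F$ with $t'\gg t\gg0$. Let $J(\gamma)$ be the Behrend weighted Euler characteristic of the space of such sheaves with Mukai vector $\gamma=\ch\sqrt{\mathrm{td}}$. If $c_1=P$ is ample, we can write uniquely
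\[
\gamma=e^{\xi}(P-\widehat q\cdot\pt),\qquad \xi\in H^2(X,\IQ),\quad \widehat q\in\IQ .
\]
Here $\widehat q$ is the usual invariant D0 charge. Let $(a_1,a_2)$ and $(\xi_1,\xi_2)$ be the degrees of $P$ and $\xi$ along $C_1,C_2$. Put $M=P^3/6$ and $l=M(\xi_1/a_1-\xi_2/a_2)$. Section (\ref{s6}) proves the next result.

\begin{theo}\label{thmB}
Let $P$ be any ample divisor class on $X$. Let $\gamma_0$ be a class of rank zero with $c_1=P$, whose fibre class $(0,a_1,a_2,x)$ is primitive with $x>0$. Let $\gamma$ run over the classes which differ from $\gamma_0$ by curves in fibres of $f$ and points, modulo tensoring by $\CO(F)$. Then each $J(\gamma)$ is defined, and
\[
\sum_\gamma J(\gamma)\,q^{\,\widehat q+l^2/4M}\,\zeta^{\,l}
\]
is an expansion of a meromorphic Jacobi form of weight $-10$ and index $P^3/6$ for a subgroup of finite index in $\SL_2(\IZ)\ltimes\IZ^2$. Its poles are at torsion points.
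\end{theo}

Jacobi forms with such poles are a standard source of mock modular forms \cite{DMZ}. The resulting weight $-21/2$ is the predicted weight $-b_2/2-1$.

Let $\DT(\beta,n)$ be the invariant of ideal sheaves of curves $C$ with $[C]=\beta$ and $\chi(\CO_C)=n$. Put
\[
\mathsf M(\lambda)=\max\{|\DT(\beta,n)|:\ (H_1+H_2)\cdot\beta\le\lambda^2,\ |n|\le\lambda^3\}.
\]
The last result is proven in section (\ref{s7}).

\begin{theo}\label{thmC}
$\displaystyle\limsup_{\lambda\to\infty}\frac{\log\log \mathsf M(\lambda)}{\log\lambda}>2$.
\end{theo}

\begin{rema}
$(i)$ For $k=1$ one has $h=\pm1/\chi_{10}$ by \cite{OP}, which gives a check. For $P=D_1+D_2+(M+1)F$ the sheaves $\CO_S$, $S\in|P|$, form a $\IP^{M+1}$. The corresponding coefficient of $1/\chi_{10}$, that of $q^{-1}\zeta^{-M}$ in index $M$, is $M+2$.

$(ii)$ The results fall short of the full physical predictions in three ways. Imprimitive fibre classes are not treated. We do not derive the modular completions of \cite{AP} at finite polarization. Theorem (\ref{thmC}) concerns the maximum over all charges of a given scale, not a single ray, and does not reach the expected exponent $3$.
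\end{rema}

{\bf Notation and Conventions}. The generic fibre of $f$ is $X_\eta$. A sheaf $E$ is \emph{$f$-torsion} if $E_\eta=0$. We write $\Delta=\ch_1^2-2\,\ch_0\ch_2$. In the motivic Hall algebra of $X$, the product $A*B$ parameterizes extensions with subobject in $A$ and quotient in $B$. The integration map $\Psi$ of \cite[Thm. 5.14]{JS} is a Lie algebra morphism on virtual indecomposables. The bracket of generators of classes $\gamma,\gamma'$ in its target has coefficient $(-1)^{\chi(\gamma,\gamma')}\chi(\gamma,\gamma')$. On a bounded constructible family of simple sheaves, $-\Psi$ is the Behrend weighted Euler characteristic. Facts on paramodular forms are collected in appendix (\ref{app}).

\section{Mukai vectors and generating series}\label{s2}

\subsection{Coordinates}
Put $d_i=D_i+F/2$, so that $d_i^2=F^2=0$ and $d_1d_2F=\pt$. Let $\IE_i\simeq E_8(-1)$ be the orthogonal complement of the section and the fibre in $H^2(R_i,\IZ)$. For $e,e'\in\IE_i$ one has $eF=ed_i=0$ and $ee'=(e\cdot e')d_iF$ on $X$. Moreover $\IE_1\IE_2=0$ and $\sqrt{\mathrm{td}}=(1+Fd_1/2)(1+Fd_2/2)$.

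Let $V_i=\IZ\oplus\IZ d_i$, with the symplectic form $[1,d_i]=1$. Fibre classes are elements $v=r+a_1d_1+a_2d_2+xd_1d_2$ of $\Lambda=V_1\otimes V_2$. This lattice carries the form $\langle v,v\rangle=2k(v)$ of signature $(2,2)$. Every Mukai vector is uniquely
\[
\gamma=v+\theta_1+\theta_2+Fu,\qquad \theta_1\in(\IE_1\otimes V_2)_\IQ,\quad\theta_2\in(\IE_2\otimes V_1)_\IQ,\quad u\in\Lambda_\IQ .
\]
Write $\theta=(\theta_1,\theta_2)$. Pairing with line bundles shows that two classes with the same $(v,\theta)$ differ by an element of $F\Lambda$.

Let $\pi:X\to R_2$ be the projection, with fibres $C_1$. Let $L_1$ be the tensor product with $\CO(D_1)$. Let $\Phi_1$ be the relative Fourier--Mukai transform whose kernel on $X\times_{R_2}X$ is the ideal of the diagonal twisted by $\CO(D_1)\boxtimes\CO(D_1)$. It is an equivalence \cite{BM}. Define $L_2,\Phi_2$ symmetrically.

\begin{lemm}\label{action}
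On $v+\theta_2+Fu$ the functors $L_1,\Phi_1$ act as $e^{-F/2}L$ and $e^{-3F/2}S$, where $L(r,a)=(r,a+r)$ and $S(r,a)=(a,-r)$ on the factor $V_1$. On $\theta_1$ they act by $1$ and $-1$.
\end{lemm}

{\it Proof.} The claim for $L_1$ is clear. Numerically $\Phi_1=-L_1UL_1$ with $U=1-\pi^*\pi_*$. The operator $U$ is linear over $H^*(R_2)$. By Riemann--Roch it acts on Chern characters by $U(1)=1-F$, $U(d_1)=d_1-1+F/2$ and $U(e)=e$ for $e\in\IE_1$. Conjugation by $\sqrt{\mathrm{td}}$ turns the first two formulas into $e^{-F/2}$ times $(r,a)\mapsto(r-a,a)$. \hfill$\Box$

In particular $\Phi_1$ sends $v$ to $Sv=(a_1,-r,x,-a_2)$. The four functors generate the action of $\SL_2(\IZ)^2$ on $\Lambda$. By the Smith normal form, the primitive classes of level $k$ form the orbit of $v_k=1-kd_1d_2$.

\subsection{Generating series}
Let $v$ be primitive of level $k>0$. Define $Q_1\in\mathrm{End}(V_2)_\IQ$ by $Q_1(y)=[\theta_1,y]\cdot\theta_1$, where the dot is the intersection form of $\IE_1$. Define $Q_2\in\mathrm{End}(V_1)_\IQ$ likewise. Put
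\[
T(\gamma)=-u-\frac{(Q_1+Q_2)v}{2k}\in\Lambda_\IQ/\IQ v,\qquad \disc(T)=2k\langle T,T\rangle-\langle T,v\rangle^2 .
\]

\begin{lemm}\label{covar}
The map $T$ is equivariant for $\SL_2(\IQ)^2$. It is unchanged by $\theta_i\mapsto-\theta_i$, and by $\gamma\mapsto e^\xi\gamma$ for $\xi$ in the rational span of $F,\IE_1,\IE_2$.
\end{lemm}

{\it Proof.} Only $\xi\in\IE_1$ needs a computation, and it suffices to work to first order in $\xi$. Write $v=y_0+d_1y_1$ with $y_j\in V_2$, so $[y_0,y_1]=-k$. Put $s=\xi\cdot\theta_1\in (V_2)_\IQ$. Then $\theta_1$ varies by $\xi y_0$ and $u$ by $d_1s$. Since $[s,y_1]y_0-[s,y_0]y_1=-ks$, the vector $Q_1v$ varies by $[s,y_0]v-2kd_1s$. \hfill$\Box$

Given invariants $J$, set $\CZ_{v,\theta}=\sum J(\gamma)e^{T(\gamma)}$. The sum is over the classes with the given $(v,\theta)$, modulo multiplication by $e^F$.

For example, let $C$ be a curve of degree $k$ over $\IP^1$, with classes $\beta_i$ on $R_i$ and $\chi(\CO_C)=n$. Its ideal sheaf has $v=v_k$ and
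\begin{equation}\label{rankone}
T=N_2d_1+N_1d_2+n\,d_1d_2,\qquad N_i=\frac{\beta_i^2-k}{2k},\qquad \disc(T)=4kN_1N_2-n^2 .
\end{equation}
We identify $e^T$ with $q_1^{N_1}y^nq_2^{N_2}$, where $q_j=e^{2\pi i\tau_j}$ and $y=e^{2\pi iz}$. Translations by sections preserve $\beta_i^2$ and shift the $\IE_i$ component of $\beta_i$ by arbitrary elements of $k\IE_i$. Hence the series
\begin{equation}\label{hdef}
h_\mu=\sum(-1)^n\,\DT(\beta,n)\,q_1^{N_1}y^nq_2^{N_2},
\end{equation}
with the $E_8$ components fixed, depends only on their class $\mu\in(E_8/kE_8)^2$. Since $D_i+F$ is nef and $E_8$ has covering radius $1$, all terms have $N_i\ge-2k$. Every torsion free sheaf of rank one is a twist of an ideal sheaf. So the series $\CZ_{v_k,\theta}$ are the finitely many series $h_\mu(\tau_1,z+\frac12,\tau_2)$.

\section{Chamber structure}\label{s3}

In this section $v$ is primitive with $r>0$ and level $k>0$. We compare the series attached to different stability conditions on $X_\eta$.

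\subsection{Stability conditions}
Let $\omega=t_1H_1+t_2H_2$ with $t_i\in\IQ_{>0}$. Put
\[
Y_\omega=r(t_1d_1+t_2d_2)+(t_2a_1+t_1a_2)d_1d_2 .
\]
This vector has positive square. Its orthogonal complement has signature $(1,2)$ and consists of the classes with the same $\omega$-slope as $v$. Let $W$ be the set of $w\in\Lambda\cap Y_\omega^\perp$ such that $w$ and $v-w$ have positive rank and nonnegative level. These vectors lie in the same closed half cone as $v$, and are not proportional to $v$. Therefore $W$ is finite, and
\begin{equation}\label{wbound}
0<\langle v,w\rangle<2k,\qquad 0\le k(w)\le k,\qquad 0<-\disc(w)<4k^2\qquad(w\in W).
\end{equation}

Let $\CE$ be the category of torsion free sheaves $E$ on $X$ such that $E_\eta$ is $\omega$-slope semistable with the slope of $v$. Suppose $E\in\CE$ has fibre class $v$. By the Bogomolov inequality, its nonzero proper saturated subsheaves in $\CE$ have fibre class in $W$. By \eqref{wbound}, a filtration of $E$ by such subsheaves has length at most $2k$.

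\begin{defi}
A stability condition is a pair $(\omega,\lambda)$, where $\lambda:\Lambda\to\IQ$ is linear, $\lambda(v)=0$, $\lambda(d_1d_2)>0$, and $\lambda$ has no zero on $W$. A sheaf $E\in\CE$ of fibre class $v$ is stable if $\lambda<0$ on its nonzero proper saturated subsheaves in $\CE$. The weighted Euler characteristic of the space of stable sheaves of class $\gamma$ is denoted by $J(\gamma)$.
\end{defi}

Stability depends only on $E_\eta$. The classes $rc_1(w)-r(w)c_1(v)$, $w\in W$, on the fibre have bounded square, which is negative unless they vanish. Since $\IZ d_1\oplus\IZ d_2$ has finitely many vectors of each nonzero square, there are finitely many walls for $\omega$. Off the walls the definition is Gieseker stability of $E_\eta$. On a wall, the conditions on the two sides correspond to two choices of $\lambda$.

In the chamber $t_2\gg t_1$, stability compares the triples $(a_1,a_2,x)/r$ lexicographically. We call this \emph{$1$-stability}, and write $J_1$ for its invariants. It is preserved by tensoring with line bundles. The other extreme chamber defines \emph{$2$-stability}.

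\subsection{Boundedness results}
On $\CE$ consider the slope $\mu=\omega^2c_1/\mathrm{rk}$ along the base.

\begin{lemm}\label{bounded}
A $\mu$-semistable $E\in\CE$ satisfies $\Delta(E)\omega\ge0$. Among such sheaves with given fibre class, given $c_1$ and $\Delta\omega\le C$, the class $\ch_2$ takes finitely many values and $\ch_3$ is bounded above. Those of a given class form a bounded family.
\end{lemm}

{\it Proof.} The sheaf $E$ is slope semistable for the curve class $\omega(F+\epsilon\omega)$ when $\epsilon>0$ is small. Hence $\Delta\omega\ge0$ by \cite[Thm. 3.2]{La}. Suppose semistability is lost as $\epsilon$ passes $\epsilon_0$. Then $E$ is an extension of two semistable sheaves of equal slope at $\epsilon_0$. The difference $\xi$ of their classes $c_1/\mathrm{rk}$ satisfies $\xi\omega(F+\epsilon_0\omega)=0$ and $\xi\omega F\ne0$.

For any decomposition $\gamma=\sum\gamma_i$ with positive ranks $r_i$ one has
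\begin{equation}\label{Delta}
\frac{\Delta(\gamma)}r=\sum\frac{\Delta(\gamma_i)}{r_i}-\sum r_i\Big(\frac{c_1(\gamma_i)}{r_i}-\frac{c_1(\gamma)}r\Big)^2 .
\end{equation}
Thus $-\xi^2\omega$ is bounded in terms of $C$. Since $F^2=0$, the Hodge index theorem gives $(\xi\omega F)^2=O(\epsilon_0)$. So $\epsilon_0$ is bounded away from zero. As $(\omega+tF)^2=\omega(\omega+2tF)$, all our sheaves are slope semistable for one ample divisor $\omega+tF$. Their discriminants $\Delta\cdot(\omega+tF)$ are bounded. The remaining claims are the boundedness theorems of \cite[Sect. 4]{La}. \hfill$\Box$

Apply \eqref{Delta} to the $\mu$-Harder--Narasimhan filtration. The form $\xi^2\omega$ is negative semidefinite on $\{\xi\omega F=0\}$, with kernel spanned by $F$. So every $E\in\CE$ of class $\gamma$ satisfies
\begin{equation}\label{bog}
0\le\Delta(\gamma)\omega=2\langle Y_\omega,T(\gamma)\rangle+c(v,\theta,\omega).
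\end{equation}

Consider tuples $(\gamma_1,\dots,\gamma_n)$ of classes of $\mu$-semistable objects of $\CE$, with sum $\gamma$. For $i<n$ let $w_i\in W$ be the fibre class of $\gamma_1+\dots+\gamma_i$, and put
\[
m_i=\mu(\gamma_i)-\mu(\gamma_{i+1}),\qquad \lambda_i=\lambda(w_i),\qquad p_i=\sum_{j\le i}r_j\big(\mu(\gamma_j)-\mu(\gamma)\big).
\]
With square brackets denoting truth values, define
\[
S_\delta=\prod_{i<n}\big([m_i>0]-[p_i+\delta\lambda_i>0]\big),\qquad S_\infty=\prod_{i<n}\big([m_i>0]-[\lambda_i>0]\big).
\]

\begin{lemm}\label{finite}
Fix $v,\theta$ and $C$. Consider the tuples with $\Delta(\gamma)\omega\le C$ and $\lambda(u(\gamma))\ge-C$, up to a simultaneous twist by $F$. Only finitely many have $S_\infty\ne0$. For all large $\delta$ one has $S_\delta=S_\infty$ on all of them.
\end{lemm}

{\it Proof.} By \eqref{Delta} and lemma (\ref{bounded}), we can write $\gamma_i=e^{b_iF}\gamma_i^0$ with $b_i\in\IZ$, where $\ch_{\le2}(\gamma_i^0)$ lies in a finite set and $\ch_3(\gamma^0_i)$ is bounded above. Summation by parts gives
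\[
\lambda(u(\gamma))=\sum\lambda(u(\gamma_i^0))+\sum(b_i-b_{i+1})\lambda_i .
\]
The first sum is bounded above because $\lambda(d_1d_2)>0$. Also $m_i=(b_i-b_{i+1})\omega^2F+O(1)$. Hence $\sum m_i\lambda_i\ge-C'$.

If $S_\infty\ne0$, each $m_i\lambda_i$ is nonpositive. So the $m_i$ are bounded, and then so are the $\ch_3(\gamma_i^0)$. If $S_\delta\ne0$, each $m_i(p_i+\delta\lambda_i)$ is nonpositive. Therefore
\[
\sum r_i\big(\mu(\gamma_i)-\mu(\gamma)\big)^2=\sum m_ip_i\le C'\delta,
\]
so $p_i=O(\sqrt\delta)$. In both cases $p_i+\delta\lambda_i$ has the sign of $\lambda_i$ for large $\delta$. \hfill$\Box$

The Harder--Narasimhan type of a stable sheaf has $S_\infty=1$. So stable sheaves of a given class are bounded, and for given $\ch_{\le2}$ their $\ch_3$ is bounded above.

\subsection{Wallcrossing}
Put $\fp=\prod_{w\in W}(1-e^{2w})^{2k}$.

\begin{prop}\label{rational}
For fixed $\omega$, the series $\fp\,\CZ_{v,\theta}$ does not depend on $\lambda$.
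\end{prop}

{\it Proof.} Following \cite{Dia}, consider the slope $\mu_\delta=\mu+\delta\lambda/\mathrm{rk}$ on $\CE$, with $\delta>0$ irrational. Compare sheaves first by the $\omega$-slope on $X_\eta$ and then by $\mu_\delta$, torsion sheaves being maximal. This is a weak stability condition on $\mathrm{Coh}(X)$.

Since $\lambda$ takes finitely many values on saturated subobjects, the $\mu$-Harder--Narasimhan polygons of $\mu_\delta$-semistable sheaves of a given class are bounded. By \eqref{Delta} and lemma (\ref{bounded}) these sheaves are bounded. The change from $\mu$ to $\mu_\delta$ is locally finite by Grothendieck's lemma. So \cite[Thm. 5.2]{Jo} gives
\begin{equation}\label{joyce}
\one^{\mu_\delta}_\gamma=\sum S_\delta\ \one^\mu_{\gamma_1}*\dots*\one^\mu_{\gamma_n}
\end{equation}
for the stacks of semistable objects. By lemma (\ref{finite}) the right side is constant for large $\delta$. The left side then consists of the sheaves which are $\mu_\delta$-semistable for all large $\delta$. These are the stable sheaves.

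Expand each $\one^\mu_{\gamma_i}$ as an exponential in the virtual indecomposables $\epsilon^\mu$. The right side of \eqref{joyce} becomes a sum of words in the $\epsilon^\mu$, each divided into $n$ blocks. It is formally a Lie polynomial \cite[Thm. 5.4]{Jo}. By the Dynkin--Specht--Wever lemma we may replace each word of length $N\le2k$ by $1/N$ times the iterated bracket. Now apply $\Psi$.

Group together the terms which differ by twisting the $i$-th block by $b_iF$, for $b_i\in\IZ$. Put $c_i=b_i-b_{i+1}$. The numbers $\Psi(\epsilon^\mu)$ do not change under twisting. The Euler pairings are affine functions of $c$ with integer coefficients, and $T(\gamma)$ changes by $-\sum c_iw_i$. So each group contributes a monomial times
\[
\sum_{c\in\IZ^{n-1}}R(c)\prod_{i<n}\big([c_i>c_i^0]-[\lambda_i>0]\big)(\pm e^{-w_i})^{c_i}.
\]
Here $R$ is a polynomial of degree less than $2k$. It does not depend on $\lambda$, and neither do the $c_i^0$ or the signs.

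For $j<2k$ the series $\sum_{c\in\IZ}c^j(\pm e^{-w})^c$ is annihilated by $(1-e^{2w})^{2k}$. The $w_i$ are distinct. So after multiplication by $\fp$ the contribution is unchanged if the terms $[\lambda_i>0]$ are deleted. The sum over groups is locally finite by lemma (\ref{finite}). \hfill$\Box$

\section{Fourier--Mukai invariance}\label{s4}

The goal of this section is to compare the invariants of $\gamma$ and $\Phi\gamma$, where $\Phi=\Phi_1$. Let $W_j$ be the class of sheaves $E$ such that $\Phi E[j]$ is a sheaf. We use the following standard facts \cite{Br98,BM}, both on $X$ and on $X_\eta$.

The pair $(W_0,W_1)$ is a torsion pair. The functor $\Phi^{-1}[-1]$ defines the same pair, and $\Phi:W_0\to W_1$ and $\Phi[1]:W_1\to W_0$ are exact equivalences. On a fibre of $\pi$, the class $W_0$ consists of the sheaves whose Harder--Narasimhan slopes are all positive, and $W_1$ of those whose slopes are all nonpositive. Call a sheaf \emph{vertical} if it is supported on finitely many fibres of $\pi$. A sheaf in $W_1$ of dimension at most one is vertical.

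Throughout, $v$ is primitive of level $k>0$ and satisfies one of
\[
\text{(a)}\quad r>0,\ a_1>k^2;\qquad\qquad\text{(b)}\quad r=0,\ a_1,a_2,x>0 .
\]
In case (b), a pure sheaf on $X_\eta$ is called $1$-stable if it is stable for the slope $x/(ta_1+a_2)$ with $t\gg0$.

\subsection{The generic fibre}
The next lemma is a variant of results of \cite{Br98,Yo}.

\begin{lemm}\label{generic}
The $1$-stable sheaves of class $v$ on $X_\eta$ lie in $W_0$. They correspond under $\Phi$ to the $1$-stable sheaves of class $Sv$.
\end{lemm}

{\it Proof.} (a) Write $(r,a_1)=m(r_0,a_0)$ with $r_0,a_0$ coprime. Then $m$ divides $k$, so $a_0>k$. Put $\nu=a_0a_2-r_0x$, a linear function on $\Lambda$ with $\nu(v)=k/m$. Let $\mathcal S$ be the category of torsion free sheaves which are semistable of slope $a_0/r_0$ on the generic fibre of $\pi$. The Bogomolov inequality, applied to Harder--Narasimhan factors for $t_2\gg t_1$, gives $\nu\ge0$ on $\mathcal S$.

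A nonzero vertical sheaf in $W_1$ has $\nu\ge a_0$. So if $E\in\mathcal S$ has $\nu(E)<a_0$, it has no such quotient, and $E\in W_0$. Then $\Phi E$ is torsion free, because a vertical subsheaf would give a nonzero map from a vertical sheaf to $E$. Conversely, let $\widehat E$ be torsion free and generically semistable of slope $-r_0/a_0$. Then $\widehat E=\Phi E$ for a sheaf $E\in W_0$ whose torsion is vertical and lies in $W_1$. If $\nu(E)<a_0$, this torsion vanishes.

Hence, for $E$ of class $v$, saturated subsheaves of $E$ and $\Phi E$ with the same generic slope correspond. Let such a subsheaf have class $w=(m'r_0,m'a_0,a',x')$. Put $\alpha=ma'-m'a_2$ and $\beta=mx'-m'x$. Stability requires $(\alpha,\beta)<0$ for $E$ and $(\beta,-\alpha)<0$ for $\Phi E$, in the lexicographic order. Now
\[
|a_0\alpha-r_0\beta|=|m\nu(w)-m'\nu(v)|\le k<a_0 .
\]
So $\beta$ has the sign of $\alpha$ whenever $\alpha\neq0$, and the two conditions agree.

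(b) Stability against vertical subsheaves and quotients says that $E\in W_0$ and that $E$ has no vertical subsheaf in $W_0$. Such one dimensional sheaves correspond under $\Phi$ to torsion free sheaves which are generically semistable of degree zero. For the remaining subsheaves $E'$, stability compares $(x,-a_2)/a_1$ lexicographically, because $x>0$. This pair does not decrease if we replace $E'$ by its $W_0$ part, and then enlarge it by the maximal vertical $W_0$ subsheaf of the quotient. So we need only test the subsheaves corresponding to saturated subsheaves of $\Phi E$ with $a_1=0$. On these the condition is $1$-stability of $\Phi E$. \hfill$\Box$

\subsection{Sheaves supported on fibres}
Let $\CF$ be the category of $f$-torsion sheaves in $W_1$. An object $Q\in\CF$ has class $F\cdot(\rho,a,b,\chi)$, and the sheaf $\widehat Q=\Phi Q[1]$ has class $F\cdot(-a,\rho,-\chi,b)$. Thus $\rho\ge0$ and $a\le0$, and $a=0$ exactly when $\dim\widehat Q\le1$. If $a<0$ then $\rho\geq1$.

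Fix an irrational $s>0$. On $f$-torsion sheaves of dimension at most one, of class $F\cdot(0,\rho,\rho',n)$, use the slope $(n-s\rho)/(\rho+\rho')$. Let $\CC^+\subset W_0$ consist of those whose Harder--Narasimhan slopes are all positive. Let $\CC^-$ consist of those in $W_0$ whose slopes are all nonpositive. Put
\[
\CF^+=\{Q\in\CF:\widehat Q\in\CC^+\},\qquad \CF^-=\{Q\in\CF:\Hom(\CF^+,Q)=0\}.
\]
Taking the maximal subsheaf of $\widehat Q$ in $\CC^+$, we see that each $Q\in\CF$ has a unique subsheaf $Q^+\in\CF^+$ with quotient $Q^-\in\CF^-$. The subcategory $\CF^-_0\subset\CF^-$ where $a=0$ corresponds to $\CC^-$.

\begin{lemm}\label{vanish}
The elements $\log\one_{\CF^+}$ and $\log\one_{\CF_0^-}$ are virtual indecomposables in the kernel of $\Psi$.
\end{lemm}

{\it Proof.} Let $N_{n,\beta}$ be the Joyce--Song invariant of sheaves of dimension at most one, for $F\cdot\beta=0$. It does not depend on the slope, because the Euler form vanishes on these sheaves \cite[Thm. 6.16]{JS}. For $\beta=0$ it vanishes with the Euler number of $X$.

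The curve counting series of $X$ in degree zero over $\IP^1$ does not depend on $y$ \cite[Sect. 0.2]{OP}. The product formula of \cite{To,Br11} then shows that $\sum_{n>0}nN_{n,\beta}y^n$ is a polynomial. As $N_{n,\beta}$ is periodic in $n$, it vanishes.

Now $\one_{\CC^+}$ is a product of exponentials of the corresponding virtual indecomposables. So are the element $\one_{\le0}$ of all sheaves with nonpositive slopes and its vertical part $\one_{\le0}^{\rm vert}$. The torsion pair gives $\one_{\le0}=\one_{\CC^-}*\one^{\rm vert}_{\le0}$. The claim for $\CC^\pm$ follows from the Baker--Campbell--Hausdorff formula. Finally, $\Phi[1]$ identifies the open substacks $W_1$ and $W_0$, so it preserves Behrend functions. \hfill$\Box$

\subsection{Comparison of invariants}
Let $\mathfrak N$ be the class of sheaves $E$ on $X$ such that $E_\eta$ is $1$-stable of class $v$ and the $f$-torsion subsheaf $N\subset E$ lies in $\CF$. The maximal $W_1$ quotient $Q$ of $E$ also lies in $\CF$, by lemma (\ref{generic}). Define subclasses
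\[
\fM=\{N=0\},\qquad\fM'=\{Q=0\},\qquad\fM^0=\{N\in\CF^-,\ Q\in\CF^+\}.
\]
Then $E/N\in\fM$ and $\ker(E\to Q)\in\fM'$. Objects of $\fM^0$ are simple, since an endomorphism vanishing on $X_\eta$ factors through a map $Q\to N$.

The functor $\Phi$ identifies $\fM'$ with the class of $1$-stable sheaves of fibre class $Sv$. Indeed, such a sheaf lies in $W_1$, since its $W_0$ part is $f$-torsion. Moreover, for $E\in W_0$, the sheaf $\Phi E$ has $f$-torsion exactly when $E$ has a nonzero $f$-torsion subsheaf in $W_0$.

We have
\begin{equation}\label{hall}
\one_{\CF^-}*\fM=\fM^0*\one_{\CF^-},\qquad\qquad \fM'*\one_{\CF^+}=\one_{\CF^+}*\fM^0 .
\end{equation}
Both sides of the first identity parameterize the $E\in\mathfrak N$ with $N\in\CF^-$, using the subsheaves $N$ and $\ker(E\to Q^-)$ respectively. Both sides of the second parameterize those with $Q\in\CF^+$, using $\ker(E\to Q)$ and $N^+$.

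\begin{lemm}\label{half}
In both cases (a) and (b), $\fM^0$ is bounded in each class $\gamma$, and its weighted Euler characteristic is $J_1(\Phi\gamma)$.
\end{lemm}

{\it Proof.} A term of $\fM'*\one_{\CF^+}$ of class $\gamma$ involves a $1$-stable sheaf of class $\Phi\gamma+[\widehat Q]$, with $\widehat Q\in\CC^+$. Inequality \eqref{bog} bounds the degree of $\widehat Q$. The upper bound for $\ch_3$ then bounds $\chi(\widehat Q)\ge0$. So there are finitely many terms. By \eqref{hall}, $\fM^0=\exp(-\mathrm{ad}\log\one_{\CF^+})\,\fM'$, the sum being finite in each class. Apply $\Psi$ and lemma (\ref{vanish}). \hfill$\Box$

\begin{prop}\label{FM}
If $r>0$ and $a_1>k^2$, then $J_1(\gamma)=J_1(\Phi_1\gamma)$.
\end{prop}

{\it Proof.} Write $u=(u_0,u_1,u_2,u_3)$ and put $\ell(\gamma)=u_0a_1-ru_1$. This number is preserved by $L_1$, $\Phi$ and $e^F$. Letting $t_1\to0$ in \eqref{bog} shows that, for given $(v,\theta)$, it has a minimum $\ell_0$ on $\fM$.

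Subtracting the class of an object of $\CF$ lowers $\ell$ by $\rho a_1-ra\ge0$. If $a<0$, it lowers $\ell$ by at least $r+a_1$. Passing from $E$ to $E/N$ or to $\ker(E\to Q)$ shows that $\ell_0$ is also the minimum of $\ell$ on $\fM'$ and on $\mathfrak N$. So $\ell(\gamma)-\ell_0$ is unchanged when $\gamma$ is replaced by $\Phi\gamma$ or $L_1\gamma$.

Suppose first that $r+a_1>\ell(\gamma)-\ell_0$. Then only $\CF_0^-$ contributes to the first identity of \eqref{hall}, in class $\gamma$ and in all classes obtained from $\gamma$ by subtracting classes of $\CF$. A term on the left involves a $1$-stable sheaf of class $\gamma-F\cdot(\rho,0,b,\chi)$, with $b\le s\rho$ and $\chi\le0$. The inequality $\ell\ge\ell_0$ bounds $\rho$. Then \eqref{bog} bounds $b$ from below, and the upper bound for $\ch_3$ bounds $\chi$ from below. So there are finitely many terms. As in lemma (\ref{half}), $\fM$ and $\fM^0$ have the same invariant, and the claim follows.

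In general we subdivide. By lemma (\ref{action}), $\Phi$ agrees numerically with $L_1\Phi L_1\Phi L_1$, up to a power of $e^F$ and the inversion of $C_1$. The last two operations preserve $J_1$. So it suffices to prove the proposition for two classes, with $(r,a_1)$ replaced by $(r,r+a_1)$ and $(r+a_1,a_1)$. Both satisfy the hypothesis and have the same $\ell-\ell_0$. Each subdivision increases $r+a_1$, so after finitely many we are in the first case. \hfill$\Box$

By symmetry, the same holds for $\Phi_2$ and $2$-stability.

\section{Paramodularity}\label{s5}

This section proves theorem (\ref{thmA}). Fix $k$, and let $G$ be the paramodular form of lemma (\ref{Gform}). Let $G'=G(\tau_1,z+\frac12,\tau_2)$, regarded through \eqref{rankone} as a series with exponents in $\Lambda/\IZ v_k$. An element $g\in\SL_2(\IZ)^2$ acts on series through their exponents.

\subsection{Transport to rank one}
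Call $g$ \emph{positive} if $gv_k$ has positive rank. A \emph{move} between positive elements is left multiplication by $L_i$, or by $\Phi_i$ when $a_i(gv_k)>k^2$, or the inverse of one of these.

\begin{lemm}\label{connect}
Any two positive elements are joined by moves, up to the element $(-1,-1)$, which acts trivially on $\Lambda$.
\end{lemm}

{\it Proof.} The rank of $(g_1,g_2)v_k$ is $b(x_1,x_2)$, where $x_i$ is the first row of $g_i$ and $b$ is a nondegenerate bilinear form. So positive elements, modulo the $L_i$ and $(-1,-1)$, are the rational points of $\{b\ne0\}\subset\IP^1(\IR)^2$. This set is the complement of the graph of a M\"obius map, and is connected.

Call a rational point \emph{small} if its rank is at most $k^2$. A compact subset of $\{b\neq0\}$ contains finitely many small points. Each is joined to a point which is not small by $\Phi_1L_1^N$, $N\gg0$. Two points which are not small are joined if they agree in one coordinate and are Farey neighbours in the other.

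Now connect two points which are not small by a path of horizontal and vertical segments, with rational corners, avoiding the small points. Subdivide each segment by a Farey sequence. \hfill$\Box$

\begin{prop}\label{transport}
Let $g$ be positive, and choose any stability condition for $v=gv_k$. There is a bijection $\theta\mapsto\theta'$ such that
\[
(gG')\,\CZ_{v,\theta'}=g\,(G'\,\CZ_{v_k,\theta}).
\]
\end{prop}

{\it Proof.} The stabilizer of $v_k$ in $\SL_2(\IR)^2$ is connected, and so is the set of real classes of level $k$ and positive rank. Hence the vectors $g^{-1}Y_\omega$ all lie in the component of the positive cone of $v_k^\perp$ containing $d_1+d_2$. So $gG'$ has finitely many terms with $\langle Y_\omega,T\rangle\le C$. By \eqref{bog} the products in the statement are defined.

By \eqref{wbound}, $\fp$ vanishes only on Humbert surfaces of discriminant less than $16k^2$. The elements of $W$ in a given plane through $v$ are determined up to two choices by $\langle v,w\rangle$ and $k(w)$. So the multiplicities are at most $16k^3$. Since $\fp$ is unchanged by $z\mapsto z+\frac12$, the quotient $gG'/\fp$ is holomorphic. The exponents of $\fp$ are orthogonal to $Y_\omega$, so this quotient also has finitely many terms with $\langle Y_\omega,T\rangle\le C$.

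Proposition (\ref{rational}), applied at each wall, now shows that $(gG')\CZ_{v,\theta}$ does not depend on the stability condition. By lemma (\ref{covar}) and proposition (\ref{FM}), it is carried along by each move. Conclude by lemma (\ref{connect}). \hfill$\Box$

\begin{lemm}\label{koecher}
Each series $A_\mu=Gh_\mu$ is invariant under a subgroup of finite index of the stabilizer $\Gamma$ of $v_k$. It is supported where $N_1,N_2\ge0$ and $n^2\le4kN_1N_2$.
\end{lemm}

{\it Proof.} The group $\Gamma$ acts on the binary forms $[N_1,n,kN_2]$ through a group commensurable with the image of $\SL_2(\IZ)$. A subgroup of finite index fixes $G$ and the sign $(-1)^n$. By proposition (\ref{transport}) it permutes the finitely many $A_\mu$, which gives the first claim. On the support, $N_1+N_2$ is bounded below. If a binary form is not positive semidefinite, $N_1+N_2$ is unbounded below on its orbit under any subgroup of finite index. This is Koecher's argument, and gives the second claim. \hfill$\Box$

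\subsection{Proof of theorem (\ref{thmA})}
By the Gromov--Witten/Donaldson--Thomas correspondence \cite{PP,Pa,Br11}, the coefficient of $q_1^{N_1}q_2^{N_2}$ in $h_\mu$ is a rational function of $y$. Its Laurent expansion at $z=0$ is the disconnected Gromov--Witten series.

We recall \cite[Thm. 1, Cor. 1]{OP}. Fix $\beta_2$ of degree $k$, and sum over $\beta_1$, recording the $\IE_1$ component by an elliptic variable. The resulting Laurent series in $z$ has coefficients holomorphic in $\tau_1$. It satisfies the modular transformation law of a Jacobi form of weight $-6$, with the character of $\eta^{12(k+1)}$. The index is $(\beta_2^2-k)/2$ in $z$ and $E_8(k)$ in the elliptic variable. The same holds with the two surfaces exchanged.

The series just described is $\sum_{\mu_1}\Theta_{\mu_1}\cdot[q_2^{N_2}]h_{\mu_1\mu_2}$, where the $\Theta_{\mu_1}$ are the theta functions of $E_8(k)$. They have weight $4$, and transform in a unitary representation of $\SL_2(\IZ/k)$. Let $\rho_0$ be its dual, twisted by the character of $\eta^{12(k+1)}$. Let $\rho$ be the representation $\rho_0\boxtimes\rho_0$ of $K(k)$, defined through \eqref{reduction}.

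Say that a formal series has \emph{property} (M) if its Fourier--Jacobi coefficients in both directions, expanded in $z$, are holomorphic in $\tau_i$ and transform under the $i$-th copy of $\SL_2(\IZ)$ like those of a paramodular form. Then $h$ has property (M) with weight $-10$ and representation $\rho$. Hence $A=(A_\mu)$ has it as well.

We claim that a scalar series $a$ with property (M), trivial representation, and the two properties in lemma (\ref{koecher}), is a paramodular form. Its exponents are integers. Invariance under a unipotent element of $\Gamma$ writes each Fourier--Jacobi coefficient of positive index as a finite combination of theta series, with formal $q$-series as coefficients. The theta series are linearly independent for each $\tau_1$. So these coefficients are recovered from the Taylor coefficients in $z$, and are holomorphic. Each Fourier--Jacobi coefficient is therefore a holomorphic function which satisfies the modular law and is periodic in $z$. These two laws imply the elliptic law. By the support condition it is a holomorphic Jacobi form. Theorem (\ref{AIP}) now applies to $a(\tau_1,z,\tau_2)\pm a(\tau_2,z,\tau_1)$, proving the claim.

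By Poincar\'e series, holomorphic paramodular forms $b$ of large weight with representation $\rho^\vee$ span the fibre at a general point. We allow weights of both parities. By the claim each pairing $(b,A)$ is a paramodular form. Cramer's rule shows that $A$ is an expansion of a meromorphic form with representation $\rho$.

The claim also applies to the coefficients of $\prod_{\sigma\in\rho(K(k))}(t-(\sigma A)_\mu)$. So the components of this meromorphic form are integral over holomorphic functions, and hence holomorphic. Their Fourier series are the $A_\mu$, since series with semidefinite support form a domain. Thus the series \eqref{hdef} is an expansion of the form $h=A/G$ of weight $-10$. Proposition (\ref{transport}) gives the statement for all $v$. \hfill$\Box$

\section{Two dimensional sheaves}\label{s6}

In this section $v=(0,a_1,a_2,x)$ is primitive with $a_1,a_2,x>0$, so that $k=a_1a_2$.

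\subsection{Asymptotic stability}

\begin{lemm}\label{asym}
The asymptotically stable sheaves of class $\gamma$ are bounded, and $J(\gamma)=J_1(\Phi_1\gamma)$.
\end{lemm}

{\it Proof.} Let $t'\to\infty$. A sheaf with fibre class $(0,a_1',a_2',x')$ and $(a_1',a_2')\neq0$ has limiting slope $x'/2(ta_1'+a_2')$. A sheaf of class $F\cdot(\rho,a,b,\chi)$ has slope $(ta+b)/2t\rho$.

For subsheaves and quotients of sheaves of class $\gamma$, the multiplicity $\rho$ is bounded. Choose $s$ irrational and slightly smaller than $x/a_1$. Then, for $t\gg0$, such an $f$-torsion sheaf has smaller slope than $\gamma$ if
\begin{equation}\label{low}
a<0,\qquad\text{or}\qquad a=0\ \text{ and }\ b<s\rho ,
\end{equation}
and has larger slope otherwise.

We claim that $\CF^-$ consists of the pure two dimensional $f$-torsion sheaves all of whose nonzero subsheaves satisfy \eqref{low}. Such a sheaf lies in $W_1$, because an $f$-torsion sheaf in $W_0$ with $\rho>0$ has $a>0$. It has no subsheaf in $\CF^+$, because there $a=0$ and $b>s\rho$. Conversely, $\CF^-$ is closed under subsheaves. A nonzero object $Q\in\CF^-$ with $a=0$ has $\widehat Q\in\CC^-$. This sheaf is not vertical, since vertical sheaves in $W_0$ have positive slope. So $\rho>0$ and $b<s\rho$. This proves the claim.

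Hence $E$ is asymptotically stable exactly when $E_\eta$ is $1$-stable, the $f$-torsion of $E$ lies in $\CF^-$, and $E$ has no nonzero quotient in $\CF^-$. This says that $E\in\fM^0$. Apply lemma (\ref{half}). \hfill$\Box$

\subsection{Proof of theorem (\ref{thmB})}
Write $-T=(u_0,u_1,u_2,u_3)$. The linear functions $M=ku_0$ and $l=u_1a_2-u_2a_1$ are defined on $\Lambda_\IQ/\IQ v$. There is a unique third coordinate $n$ with $\disc(T)=4Mn-l^2$.

For $\gamma=P-\widehat q\cdot\pt$, the definition of $T$ gives $-T=P^3/6k-\widehat q\,d_1d_2$. So by lemma (\ref{covar}) the class $e^\xi(P-\widehat q\cdot\pt)$ has
\[
-T=e^{\xi_1d_1+\xi_2d_2}\big(P^3/6k-\widehat q\,d_1d_2\big).
\]
Thus $M$ and $l$ agree with the numbers in the theorem, and $n=\widehat q+l^2/4M$. The series of the theorem is the part $\varphi_M$ of $\CZ_{v,\theta}$ with fixed $M$.

By lemma (\ref{asym}) and theorem (\ref{thmA}), $\CZ_{v,\theta}$ is an expansion of some $h_\mu(\tau_1,z+\frac12,\tau_2)$, after a rational isometry from the binary forms $[N_1,n,kN_2]$ to the forms $[n,l,M]$. Under $\Phi_1$, the function $M$ is a positive multiple of the limit of $\langle Y_\omega,\cdot\rangle$ as $t_1\to0$. So the isometry preserves positivity, and by \eqref{bog} $M$ is bounded below on the support.

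Such an isometry is $T\mapsto UTU^t/|\det U|$ with $U\in\mathrm{GL}_2(\IQ)$. It is induced by an element of $\mathrm{GSp}_4(\IQ)$, and so is $z\mapsto z+\frac12$. Hence $\widetilde G\,\CZ_{v,\theta}=\widetilde A$, where $\widetilde G,\widetilde A$ are holomorphic Siegel forms for a group commensurable with $\mathrm{Sp}_4(\IZ)$, and $\widetilde A/\widetilde G$ has weight $-10$.

Let $\psi$ be the first nonzero Fourier--Jacobi coefficient of $\widetilde G$. Comparing coefficients, induction on $M$ shows that $\psi^j\varphi_M$ is a holomorphic Jacobi form for some $j$. The quotient by $\psi^j$ has weight $-10$ and index $M$.

It remains to locate the zeros of $\psi$. Let $(\tau,z,\tau')$ be dual to $(n,l,M)$. The form $\widetilde G$ vanishes only on Humbert surfaces of bounded discriminant. On those whose equation involves $\tau'$, the function $\Ima\tau'$ is uniformly bounded when $(\tau,z)$ stays in a compact set. The others are of the form $z\in\IQ\tau+\IQ$. By Hurwitz's theorem, applied as $\Ima\tau'\to\infty$, $\psi$ vanishes only on the latter. \hfill$\Box$

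\section{Growth of rank one invariants}\label{s7}

This section proves theorem (\ref{thmC}). The form $h$ has a pole at $\Ima\tau_i=\sqrt k/2$, which forces its coefficients to grow quickly. The point is to show that this growth sets in at a degree polynomial in $k$. From now on $k$ is a large prime, and all implied constants are absolute.

\subsection{A distant pole}
By the integrality and finiteness of Gopakumar--Vafa invariants \cite{IP,DIW}, poles in $y$ come only from multiple covers in genus zero. There are none in degree zero over $\IP^1$. So $\Pi(y)=\prod_{j\le k}(1-y^j)^{2k}$ clears all denominators in \eqref{hdef}.

\begin{lemm}\label{pole}
Put $\zeta=\tau_2+kz(1-z)/\tau_1$. Within distance $1/k$ of $(\tau_1,z)=(i\sqrt k/2,1/2)$, the form $h$ has a double pole along $\zeta=0$. The coefficient of $\zeta^{-2}$ has norm at least $k^{-O(1)}$.
\end{lemm}

{\it Proof.} Only $k$-fold covers in classes of degree one contribute to the pole at $z=-1/k$. The formula $h=\pm1/\chi_{10}$ for $k=1$ gives $\eta(\tau_1)^{-12}\eta(\tau_2)^{-12}$ for their genus zero series. The degree zero partition function is the same product \cite[Sect. 0.2]{OP}. Hence the coefficient of $(z+1/k)^{-2}$ in $h_0$ is
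\[
\frac{\pm1}{4\pi^2k^3}\prod_{j=1,2}\big(\eta(\tau_j)\eta(k\tau_j)\big)^{-12},
\]
and the other components have no pole there.

Inversion in both copies of $\SL_2(\IZ)$ sends $(\tau_1,z,\tau_2)$ to
\[
(\tau_1',z',\tau_2')=(-\tau_2,z,-\tau_1)/D,\qquad D=\tau_1\tau_2-kz^2,
\]
with automorphy factor $D$. We have $z'+1/k=\tau_1\zeta/kD$. At the points considered, $|D|\asymp k$ and $\Ima\tau_j'\asymp k^{-1/2}$. The claim follows, since $\rho$ is unitary and $|\eta(\tau)|^{12}(\Ima\tau)^3$ is bounded. \hfill$\Box$

\subsection{Proof of theorem (\ref{thmC})}
Replace $G$ by $G^2$, so that $A=Gh$ is a cusp form. Scale $G$ so that $\|G\|=1$, in the norm of lemma (\ref{siegel}). Grade all series by $N=N_1+N_2$.

{\bf Step 1}. By lemma (\ref{siegel}), $G$ has a coefficient of size at least $\exp(-k^{O(1)})$ in degree $k^{O(1)}$. In particular its lowest degree $j$ is $k^{O(1)}$. The degree $N$ parts of $G$ and $A$ have $|n|\le\sqrt kN$. Apply induction to
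\[
G_jh_N=A_{N+j}-\sum_{i\ge1}G_{j+i}h_{N-i},
\]
and use the symmetry $y\mapsto y^{-1}$. It follows that $\Pi h_N$ is a Laurent polynomial in $y$ with exponents $|n|\le B(N+5k)$. Here $B\ge k^2$ is a fixed power of $k$.

Let $N_0=k^c$, where $c$ is a large constant, chosen last. The implied constants below do not depend on $c$. We will derive a contradiction from the assumption that, in degree $k$ over $\IP^1$,
\begin{equation}\label{assume}
|\DT(\beta,n)|\le\exp\big(\sqrt k\,(N+B^2)\big)\quad\text{for }N\le N_0,\ |n|\le B(N+5k).
\end{equation}

{\bf Step 2}. By \eqref{assume}, the coefficients of $\Pi h_N$ are at most $\exp(\sqrt kN+k^{O(1)})$ for $N\le N_0$. So the coefficients of $A$ entering lemma (\ref{siegel}) are at most $\exp(k^{O(1)})$, and $\|A\|\le\exp(k^{O(1)})$. Put
\[
p=\sum_{N\le N_0}\Pi h_N,\qquad R=\Pi A-Gp=G\,(\Pi h-p).
\]
Consider the region $|\Ima z|\le1/B$, $\sqrt k/4\le\Ima\tau_i\le\sqrt k$. There a term of $p$ of degree $N$ is at most
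\[
\exp\big(k^{O(1)}+(\sqrt k+2\pi-\tfrac\pi2\sqrt k)N\big).
\]
Hence $p$ and $R$ are at most $\exp(k^{O(1)})$ on this region. All terms of $R$ have degree larger than $N_0$. The maximum principle in the direction $(1,0,1)$ gives
\begin{equation}\label{small}
|R|\le\exp(k^{O(1)}-N_0)\qquad\text{for }|\Ima z|\le1/B,\ |\Ima\tau_i-\sqrt k/2|\le1 .
\end{equation}

{\bf Step 3}. Use the coordinates $(\tau_1,z,\zeta)$, with $(\tau_1,z)$ in the ball $\mathbb B$ of radius $1/B$ about $(i\sqrt k/2,1/2)$. The Humbert surfaces in the divisor of $G$ which meet $\mathbb B\times\{|\zeta|\le1\}$ have integral equations of height $k^{O(1)}$. So there are $k^{O(1)}$ of them. They include the zeros of $\Pi$.

Apart from $\zeta=0$ itself, each equation restricts on $\zeta=0$ to $\tau_1^{-1}$ times a nonzero integral polynomial in $(\tau_1,z)$ of bounded degree. Hence there is $\epsilon=k^{-O(1)}$ such that, for $(\tau_1,z)$ in at least half of $\mathbb B$ by volume, $G$ has no zero with $0<|\zeta|\le2\epsilon$, and $|\Pi|\ge\exp(-k^{O(1)})$.

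Consider the tube of width $1/10$ about the torus where $\Ima(\tau_1,z,\tau_2)=(\sqrt k/2,0,\sqrt k/2)$. The function $\log|G|$ is periodic and plurisubharmonic, and at most $k^{O(1)}$ on this tube. By step 1 it is at least $-k^{O(1)}$ somewhere on the torus. So its $L^1$ norm on the tube of half the width is $k^{O(1)}$. We can therefore choose $(\tau_1,z)$ as above such that $|G|\ge\exp(-k^{O(1)})$ at some point with $|\zeta|\le\epsilon$.

Let $m=k^{O(1)}$ be the order of $G$ at $\zeta=0$. Harnack's inequality for $\log|G/\zeta^m|$ gives $|G|\ge\exp(-k^{O(1)})$ on the whole circle $|\zeta|=\epsilon$. Since $p/\Pi$ is holomorphic in $\zeta$, \eqref{small} yields
\[
\Big|\oint_{|\zeta|=\epsilon}\zeta\,h\,d\zeta\Big|=\Big|\oint_{|\zeta|=\epsilon}\frac{\zeta R}{\Pi G}\,d\zeta\Big|\le\exp(k^{O(1)}-N_0).
\]
For large $c$ this contradicts lemma (\ref{pole}).

{\bf Step 4}. So some $(\beta,n)$ in the stated range violates \eqref{assume}. After translating by sections, the $E_8$ components of $\beta$ have length at most $k$. Then $(H_1+H_2)\cdot\beta=N+O(k)$. Put $\lambda^2=4(N+B^2)$. Then $(H_1+H_2)\cdot\beta\le\lambda^2$ and $|n|\le\lambda^3$, so
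\[
\log\mathsf M(\lambda)\ge\sqrt k\,\lambda^2/4 .
\]
Since $k\le\lambda\le k^{c'}$ for an absolute constant $c'$, the upper limit in the theorem is at least $2+1/(2c')$. \hfill$\Box$

\appendix
\section{Paramodular forms}\label{app}

We identify $(\tau_1,z,\tau_2)$ with the point $Z=\left(\begin{smallmatrix}\tau_1&z\\z&\tau_2/k\end{smallmatrix}\right)$ of the Siegel half space. The paramodular group $K(k)$ is the stabilizer of $\IZ^3\oplus k\IZ$ in $\mathrm{Sp}_4(\IQ)$. It contains two commuting copies of $\SL_2(\IZ)$, acting on $\tau_1$ and $\tau_2$. Matrix multiplication shows that
\begin{equation}\label{reduction}
(g_{ij})\mapsto\left(\begin{pmatrix}g_{11}&g_{13}\\g_{31}&g_{33}\end{pmatrix},\begin{pmatrix}g_{22}&kg_{24}\\g_{42}/k&g_{44}\end{pmatrix}\right)
\end{equation}
is a homomorphism $K(k)\to\SL_2(\IZ/k)^2$. On the two copies it is reduction modulo $k$.

\begin{theo}[Aoki, Ibukiyama, Poor \cite{AIP}]\label{AIP}
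Let $\sum_{m\ge0}\phi_m(\tau_1,z)q_2^m$ be a formal series, where $\phi_m$ is a holomorphic Jacobi form of weight $w$ and index $km$. Suppose the series is symmetric or antisymmetric in $q_1,q_2$. Then it converges to a modular form of weight $w$ for $K(k)$.
\end{theo}

\begin{lemm}\label{Gform}
There is a cusp form $G\neq0$ for $K(k)$, of even weight $k^{O(1)}$, which vanishes to order at least $16k^3$ on every Humbert surface of discriminant at most $16k^2$. Its divisor consists of Humbert surfaces whose discriminants and multiplicities are $k^{O(1)}$.
\end{lemm}

{\it Proof.} By \cite[Sect. 8]{vdG}, the Humbert surface of discriminant $D$ is the zero set of a modular form for $\mathrm{Sp}_4(\IZ)$ of weight $D^{O(1)}$. For $D=1$ this is the cusp form $\chi_{10}$. Multiply these forms for $D\le16k^2$, and raise the product to the power $16k^3$. Then take the norm from $K(k)\cap\mathrm{Sp}_4(\IZ)$ to $K(k)$. The index is $k^{O(1)}$. Elements of $K(k)$ have denominator dividing $k$, so they change discriminants by a factor $k^{O(1)}$. \hfill$\Box$

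For a cusp form $\phi$ of weight $w$ with unitary representation, put $\|\phi\|=\sup|\phi(Z)|\det(\Ima Z)^{w/2}$. The following is Siegel's classical estimate, made uniform in the level.

\begin{lemm}\label{siegel}
Let $k$ be prime. Let $\phi=\sum c(T)e^T$ be a cusp form for $K(k)$ of weight $w=k^{O(1)}$, whose representation is trivial or equal to $\rho$. Then
\[
\|\phi\|\le\exp(k^{O(1)})\max\{|c(T)|:N_1+N_2\le k^{O(1)}\}.
\]
\end{lemm}

{\it Proof.} For prime $k$ the group $K(k)$ has one zero dimensional cusp \cite{PY}. So each element of $\mathrm{Sp}_4(\IZ)$ is $pg$, with $g\in K(k)$ and $p$ in the Siegel parabolic. Both $p$ and $p^{-1}$ have denominator dividing $k$. By reduction theory for $\mathrm{Sp}_4(\IZ)$, the supremum is therefore attained at a point whose imaginary part $Y$ has $\det Y\ge k^{-O(1)}$.

View $T$ as a positive definite matrix. Then
\[
\|\phi\|\le\sum_T|c(T)|\,e^{-2\pi\,\mathrm{tr}(TY)}(\det Y)^{w/2}.
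\]
There are at most $k^{O(1)}t^3$ terms with $\mathrm{tr}(TY)\le t$. Cauchy's estimate at $Y/2$ bounds each term by $2^w\|\phi\|e^{-\pi\,\mathrm{tr}(TY)}$. So, for some $t=k^{O(1)}$, the terms with $\mathrm{tr}(TY)>t$ contribute at most $\|\phi\|/2$.

For the other terms use $\mathrm{tr}(TY)^2\ge4\det T\det Y$ and $\det T\ge k^{-O(1)}$. It follows that each is at most $\exp(k^{O(1)})|c(T)|$, and that $\det T\le k^{O(1)}$. Finally, $|c(T)|$ is invariant under a conjugate of $\Gamma_0(k)$, which has coset representatives in $\SL_2(\IZ)$ with entries at most $k$. So we may replace $T$ by an equivalent matrix with entries $k^{O(1)}$. \hfill$\Box$

\end{document}
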